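# A short proof of the characterization of word-representable co-bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Srinivasan and Hariharasubramanian showed that a co-bipartite graph is semi-transitive (equivalently, word-representable) if and only if the matrix of edges between its two cliques has circularly compatible ones. We prove this in three short steps, using no external theorem and no forbidden configurations. The idea is to place the vertices on a circle, where a shortcut can be examined from any of its vertices. We also correct a defect in the printed definition of the matrix property.

## 1. The theorem and its background

An orientation of a graph is *semi-transitive* if it is acyclic and, whenever $v_0\to\dots\to v_k$ is a directed path and $v_0v_k$ is an edge, the set $\{v_0,\dots,v_k\}$ is a clique. A graph is *semi-transitive* if it has such an orientation. Halldórsson, Kitaev and Pyatkin [4] proved that these are exactly the word-representable graphs.

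Throughout, $V(G)$ is partitioned into cliques $X$ and $Y$ of sizes $m$ and $n$, and $M$ is the $X\times Y$ adjacency matrix. We assume $m,n\ge1$, since otherwise $G$ is complete and $M$ has no entries. We identify the row of $x\in X$ with the set $N(x)$ of neighbours of $x$ **in $Y$**. A *circular interval* is a set of consecutive elements of a circular order, possibly empty or the whole set.

The matrix $M$ is *$D$-circular* if $Y$ has a circular order in which all the sets $N(x)$ and $N(x)\setminus N(x')$ are circular intervals. It is *doubly $D$-circular* if both $M$ and its transpose $M^t$ are $D$-circular.

The matrix $M$ has *circularly compatible ones* if its rows are circular intervals whose two ends advance together once around the circle. Precisely, the rows can be numbered $x_i$ ($i$ modulo $m$) and the columns $y_j$ ($j$ modulo $n$) so that, for some **nondecreasing** integer sequences $(a_i)_{i\in\mathbb Z}$ and $(b_i)_{i\in\mathbb Z}$,

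$$
\begin{gathered}
N(x_i)=\{y_j: a_i\le j<b_i\},\qquad a_i\le b_i\le a_i+n,\\
a_{i+m}=a_i+n,\qquad b_{i+m}=b_i+n.
\end{gathered}\tag{1}
$$

**Theorem.** *The following are equivalent.*

* **(a)** *$G$ is semi-transitive.*
* **(b)** *$M$ is doubly $D$-circular.*
* **(c)** *$M$ has circularly compatible ones.*

This is the main theorem of Srinivasan and Hariharasubramanian [1, Theorem 15]. Following Safe [2], they identify the circularly compatible ones property with (b) in [1, Theorem 12], so the class of matrices here is the same as theirs. I use (1) in place of their printed endpoint definition because that wording, read literally, admits one of their own forbidden matrices. Section 4 gives the details.

### Previous work

As reported in [1], Chen et al. found the forbidden induced subgraphs when one clique has at most four vertices, and Das and Hariharasubramanian gave necessary and sufficient conditions for general co-bipartite graphs. The only proof of the Theorem that I know is the one in [1]; I could not search the later literature.

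That proof obtains necessity from Safe's forbidden submatrix theorem. It excludes the obstructions using, among other results, Gallai's characterization of comparability graphs and the theorem of Chen et al. For sufficiency it uses Safe's theorem, a theorem of Basu, Das, Ghosh and Sen [3], and a long case analysis of a minimal shortcut. Two further arguments handle constant rows and columns.

### What is new

The contribution is the self-contained proof in Section 2.

* Necessity follows directly from three 4-cycles, with no list of obstructions.
* One chain of inequalities replaces the analysis of a minimal shortcut.
* A single construction covers all matrices, including those with constant rows and columns.

Some ingredients have precedents. Observation 1 is the counterpart, for orientations, of the cyclic shift invariance of uniform representing words [6]. The interval structure of a single neighbourhood in a clique appears for split graphs in [5]. For matrices without constant rows, (1) is essentially the monotone circular property of [3], and Step 2 reproves an implication from that paper. For those matrices, the orientation resulting from Step 3 is the one used in [1], but the verification is different.

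## 2. Proof of the Theorem

When the vertices of a graph are placed on a circle, call a cycle *convex* if it visits its vertices in their circular order.

**Observation 1.** *A graph is semi-transitive if and only if its vertices can be placed on a circle so that the vertex set of every convex cycle is a clique.*

*Proof.* The acyclic orientations are those obtained by ordering the vertices linearly and directing every edge forward. Close such an order into a circle. A directed path $v_0\to\dots\to v_k$ with $k\ge2$, together with an edge $v_0v_k$, is exactly a convex cycle listed from its least vertex. ∎

**Observation 2.** *Property (c) is invariant under transposition.*

*Proof.* Given (1), put
$$a'_j=\min\{i:b_i>j\},\qquad b'_j=\min\{i:a_i>j\}.$$
These sequences are nondecreasing, and they increase by $m$ when $j$ increases by $n$. From $a_i\le b_i\le a_{i+m}$ we get $a'_j\le b'_j\le a'_j+m$. Finally, $a_i\le j<b_i$ is equivalent to $a'_j\le i<b'_j$. By periodicity, the neighbours of $y_j$ in $X$ are therefore the $x_i$ with $a'_j\le i<b'_j$. ∎

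### Step 1: (a) implies (b)

Place the vertices on a circle as in Observation 1. Fix $x\in X$, and let $<$ be the linear order obtained by reading the circle starting at $x$. We show that $N(x)$ and every $N(x)\setminus N(x')$ are intervals of $(Y,<)$.

Let $p<q<r$ lie in $Y$, with $p,r\in N(x)$. The cycle $x\,p\,q\,r$ is convex, so $q\in N(x)$.

Suppose in addition that $p,r\notin N(x')$ but $q\in N(x')$. If $x'>q$, the convex cycle $x\,p\,q\,x'$ forces $p\in N(x')$. If $x'<q$, the convex cycle $x\,x'\,q\,r$ forces $r\in N(x')$. Both are contradictions.

Thus all these sets are circular intervals in the circular order induced on $Y$, which does not depend on $x$. So $M$ is $D$-circular. Exchanging $X$ and $Y$ shows the same for $M^t$.

### Step 2: (b) implies (c)

If $M$ has a constant row but no constant column, transpose it, as Observation 2 permits. We may therefore assume that if $M$ has a constant row, it also has a constant column. Number the columns $y_0,\dots,y_{n-1}$ along a $D$-circular order, starting at a constant column if there is one.

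Write each row as $\{y_j:a\le j<b\}$ with $0\le a<n$ and $a\le b\le a+n$, choosing $a=0$ for constant rows. Number the rows $x_0,\dots,x_{m-1}$ in lexicographic order of their pairs $(a,b)$, and extend the pairs periodically as in (1). The whole sequence of pairs is lexicographically nondecreasing, so it remains only to show that $(b_i)$ is nondecreasing.

Suppose $b_{i+1}<b_i$. Then
$$a_i<a_{i+1}\le b_{i+1}<b_i\le a_i+n .$$
If $a_{i+1}=b_{i+1}$, row $x_{i+1}$ is empty. Then $y_{a_{i+1}}=y_0$ is an all-zero column, yet it belongs to $N(x_i)$. If $b_i=a_i+n$, row $x_i$ is full. Then $y_{a_i}=y_0$ is an all-one column, yet it does not belong to $N(x_{i+1})$.

So all the displayed inequalities are strict, and $a_i,a_{i+1},b_{i+1},b_i$ index four distinct columns in circular order. The first and third belong to $N(x_i)\setminus N(x_{i+1})$, while the second and fourth do not. This contradicts $D$-circularity.

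### Step 3: (c) implies (a)

Merge the sequences $(x_i)_{i\in\mathbb Z}$ and $(y_j)_{j\in\mathbb Z}$, keeping the order of each, so that
$$x_i\text{ precedes }y_j\iff a_i\le j .$$
This is possible because $(a_i)$ is nondecreasing. Since $a_{i+m}=a_i+n$, the merged sequence is periodic, with each vertex occurring once per period. It therefore describes a placement of $V(G)$ on a circle.

Let $C$ be a convex cycle. As $X$ and $Y$ are cliques, it suffices to show that any $x\in X$ and $y\in Y$ on $C$ are adjacent.

Follow $C$ once around, starting at $x$. In the merged sequence, this walk moves forward from $x_i=x$, through $y_j=y$, to $x_{i+m}$. After reaching $y_j$ it must return to $X$, so it takes a step from some $y_\ell$ to some $x_{h+m}$, where $\ell\ge j$ and $h\le i$. Thus
$$a_h\le a_i\le j\le\ell<a_{h+m}=a_h+n .$$
Since $y_\ell\in N(x_h)$ and $a_h\le\ell<a_h+n$, (1) gives $\ell<b_h$. Hence
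$$a_i\le j\le \ell<b_h\le b_i ,$$
so $y_j\in N(x_i)$. By Observation 1, $G$ is semi-transitive. This proves the Theorem. ∎

## 3. Forbidden subgraphs and recognition

In [1], the main theorem is combined with Safe's results on matrices to obtain a list of forbidden subgraphs and a recognition algorithm. We give that deduction for completeness. Safe's results are used only in this section and, as in [1], are not reproved.

Define the following matrices, writing each row as the set of positions of its ones.

| Matrix | Number of columns | Rows |
|---|---|---|
| $M_I^*(k)$, $k\ge3$ | $k+1$ | $\{1,2\},\{2,3\},\dots,\{k-1,k\},\{k,1\}$ |
| $Z_2^*$ | 4 | $\{1\},\{1,2\},\{1,2,3\},\{2\}$ |
| $Z_3^*$ | 4 | $\{1\},\{1,2\},\{1,2,3\},\{1,3\}$ |
| $Z_4^*$ | 5 | $\{1,2,3\},\{2,3,4\},\{3\}$ |
| $Z_5$ | 4 | $\{1,4\},\{1,2\},\{1,2,3\},\{2\}$ |

A bar denotes the exchange of zeros and ones. Put
$$\mathcal F_0=\{M_I^*(k),\overline{M_I^*(k)}:k\ge3\}\cup\{Z_2^*,\overline{Z_2^*},Z_3^*,Z_5\}.$$
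Let $\mathcal F$ consist of the members of $\mathcal F_0\cup\{Z_4^*,\overline{Z_4^*}\}$ and their transposes.

**Safe's results [2].** *Up to permutations of rows and columns, the members of $\mathcal F$ are exactly the minimal forbidden submatrices for the doubly $D$-circular property. Moreover, $D$-circularity can be tested in time linear in the total number of rows, columns and ones.*

Let $CG(F)$ be the co-bipartite graph with matrix $F$. The forbidden family of [1] is $\mathcal G_{co}=\{CG(F):F\in\mathcal F_0\}$.

**Corollary** ([1, Lemma 17 and Theorem 18]). *A co-bipartite graph is semi-transitive if and only if it has no induced subgraph in $\mathcal G_{co}$. Every member of $\mathcal G_{co}$ is minimal non-semi-transitive. Semi-transitivity of a co-bipartite graph can be decided in linear time.*

*Proof.* Deleting a vertex of $G$ amounts to deleting a row or column of $M$. By the Theorem and Safe's list, the minimal non-semi-transitive co-bipartite graphs are therefore exactly the graphs $CG(F)$ with $F\in\mathcal F$.

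These are the members of $\mathcal G_{co}$, because
$$CG(F^t)\cong CG(F),\qquad CG(Z_4^*)\cong CG(Z_3^*),\qquad CG(\overline{Z_4^*})\cong CG(\overline{Z_2^*}).$$
Indeed, in each of the last two pairs both matrices have an all-one column, which is a universal vertex. Deleting these columns leaves two matrices that are transposes of each other, up to permutations of rows and columns.

A co-bipartite graph on $v$ vertices has at least $v^2/4-v/2$ edges, so time $O(v^2)$ is linear in its size. In that time we can 2-colour its complement, construct $M$, and test $M$ and $M^t$ for $D$-circularity. ∎

## 4. The printed definition of circularly compatible ones

The definition printed in [1] asks for orders of the rows and columns such that:

1. every row and every column is a circular interval;
2. the left endpoints of the nonconstant rows, read cyclically, have at most one descent, and the same holds for their right endpoints.

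**These conditions hold whenever $G$ is semi-transitive.** By the Theorem, $M$ has a representation (1). The first condition follows from (1) and the proof of Observation 2. For the second, the endpoints of a nonconstant row $x_i$ are the residues of $a_i$ and $b_i-1$ modulo $n$. Over one period, each of these integer sequences is nondecreasing and advances by exactly $n$, so its residues descend at most once.

**Read literally, they are not sufficient.** Consider
$$Z_4^*=\begin{pmatrix}1&1&1&0&0\\0&1&1&1&0\\0&0&1&0&0\end{pmatrix}.$$
All its rows and columns are intervals. The left endpoints are $1,2,3$ and the right endpoints are $3,4,3$, each with one cyclic descent. So both conditions hold.

However, $Z_4^*$ is not $D$-circular. The row differences $\{1,2\}$ and $\{2,4\}$ force the two neighbours of column 2 in the circular order to be 1 and 4. The first two rows then force column 3 to be next to both 1 and 4, which leaves no place for column 5. By Step 1, $CG(Z_4^*)$ is not semi-transitive.

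The paper [1] itself lists $Z_4^*$ as a matrix without circularly compatible ones, so the literal wording cannot be the intended one. Definition (1) repairs it by making the two endpoint sequences advance together and by giving endpoints to constant rows too. The equivalence of (b) and (c) shows that this yields exactly the doubly $D$-circular matrices, which is the class that [1] works with.

## References

1. E. Srinivasan and R. Hariharasubramanian, *Forbidden induced subgraph characterization of word-representable co-bipartite graphs*, arXiv preprint, December 2025.
2. M. D. Safe, *Circularly compatible ones, $D$-circularity, and proper circular-arc bigraphs*, SIAM J. Discrete Math. 35 (2021).
3. A. Basu, S. Das, S. Ghosh and M. Sen, *Circular-arc bigraphs and its subclasses*, J. Graph Theory 73 (2013).
4. M. M. Halldórsson, S. Kitaev and A. Pyatkin, *Semi-transitive orientations and word-representable graphs*, Discrete Appl. Math. 201 (2016).
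5. S. Kitaev, Y. Long, J. Ma and H. Wu, *Word-representability of split graphs*, J. Comb. 12 (2021).
6. S. Kitaev and A. Pyatkin, *On representable graphs*, J. Autom. Lang. Comb. 13 (2008).
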